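\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sing}{ss}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cF}{\mathcal F}
\newcommand{\pre}{\mathcal F^{\mathrm{pre}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\ii}{\mathfrak i}
\newcommand{\jj}{\mathfrak j}

\title{Localization of Branes by Mayer--Vietoris}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nadler's localization theorem says that, granted a recollement for Lagrangian branes, the infinitesimal Fukaya category of a Weinstein manifold is recovered from a sheaf of categories on the conic topology. We give a direct proof. In place of monads and the Barr--Beck theorem, it uses one elementary lemma on Verdier quotients, applied once to the recollement triangles and once to continuation triangles along an attaching sphere. The second application supplies a step missing from the original argument.
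\end{abstract}

\maketitle

\section{Introduction}

Whenever the objects of a stable category have supports in a space, one obtains a presheaf of categories by discarding, over each open set, the objects supported elsewhere. To recover the category from the associated sheaf, one needs a way to cut objects into pieces with smaller supports. For constructible sheaves, for example, extension by zero does the cutting.

Nadler~\cite{N} formed such a sheaf from the Fukaya category of a Weinstein manifold. His main theorem assumes a conjectural recollement for branes, and concludes that the sheaf recovers the category and respects the decomposition of the manifold into cells. We reprove the theorem, for the same sheaf, by comparing two fiber products.

We first recall the setting and the hypothesis, then state the theorem and describe the proof and its sources.

\subsection{Setup}

We keep the conventions of~\cite{N}. Thus $M$ is a real analytic Weinstein manifold with a generic Liouville form and with background structures for gradings and signs. The unstable cells $C_p$ of the zeros $p$ of the Liouville form stratify $M$. Each is coisotropic, with Hamiltonian reduction $q_p\colon C_p\to M_p$. An \emph{open Weinstein submanifold} is an open union of cells. It is obtained from $M$ by removing closed cells one at a time.

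A subset is \emph{conic} if the Liouville flow preserves it. The conic open sets form the \emph{conic topology}; we regard the subanalytic ones used in~\cite{N} as a basis. The \emph{core} $K$ is the union of the stable manifolds of the zeros. We write $M^\infty=(M\setminus K)/\mathbb R_+$ for the contact boundary, $\overline M=M\cup M^\infty$ for the compactification, and $A^\infty=(A\setminus K)/\mathbb R_+$ when $A$ is conic.

Fix a field $k$, and let $\mathrm{st}_k$ be the $\infty$-category of small stable idempotent-complete $k$-linear $\infty$-categories. Let $F(M)$ be the infinitesimal Fukaya category, and $\Perf F(M)\in\mathrm{st}_k$ its category of perfect modules. A brane $P$ has subanalytic closure in $\overline M$, and its boundary $\partial P\subset M^\infty$ is isotropic. We take the foundations of $F(M)$ as given, and state in Section~\ref{sec floer} what we use from them.

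A \emph{test brane} for a conic open set $U$ is a brane $P\subset U$ with $\partial P\subset U^\infty$. The \emph{singular support} $\sing(L)$ of $L\in\Perf F(M)$ is the complement of the union of those $U$ such that $\hom(L,P)\simeq0$ for all test branes $P$ for $U$. For a conic set $\Lambda$, the objects with $\sing(L)\subset\Lambda$ form the full subcategory $\Perf_\Lambda F(M)$.

\subsection{Recollement}

Let $C=C_p$ be a closed cell and $M^\circ=M\setminus C$. The \emph{recollement pattern} of~\cite{N} consists, for every such pair $(M,C)$, of functors
\[
\Perf F(M_p)\xrightarrow{\ \ii\ }\Perf F(M)\xrightarrow{\ \jj^*\ }\Perf F(M^\circ)
\]
and adjunctions $\ii^*\dashv\ii\dashv\ii^!$ and $\jj_!\dashv\jj^*\dashv\jj_*$. The functors $\ii$, $\jj_!$, $\jj_*$ are fully faithful, and the counits and units form exact triangles
\begin{equation}\label{triangles}
\jj_!\jj^*L\to L\to\ii\,\ii^*L,\qquad \ii\,\ii^!L\to L\to\jj_*\jj^*L.
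\end{equation}
In particular, the image of $\ii$ is the kernel of $\jj^*$.

As in \cite[Section 5.4]{N}, the functors are understood to be those sketched in \cite[Section 4]{N}: $\ii$ pulls back along $q_p$, while $\jj_!$ and $\jj_*$ modify branes only near $C$. Since the functors are conjectural, this geometric behavior is part of the hypothesis. We use it in the following form.
\begin{enumerate}
\item[(R1)] For a brane $Q$ in $M_p$, we have $\ii Q=q_p^{-1}(Q)$. For any object $L$, we have $\sing(\ii L)=q_p^{-1}(\sing(L))$.
\item[(R2)] If the closure of a brane $P$ in $\overline M$ misses that of $C$, then $\jj_*P=P$.
\item[(R3)] If the closure of $\sing(L^\circ)$ in $M$ misses $p$, then so do $\sing(\jj_!L^\circ)$ and $\sing(\jj_*L^\circ)$.
\end{enumerate}
The statements about branes come from the definitions of the functors in~\cite{N}. Property (R3) is also taken for granted there, in the proof of Proposition 5.21. The formula for $\sing(\ii L)$ serves only to express part (4) below in terms of $M_p$.

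\subsection{The localization theorem}

For any subset $A\subset M$, set
\[
\Null(A)=\{L\mid\sing(L)\cap A=\varnothing\},\qquad \pre_M(A)=\Perf F(M)/\Null(A).
\]
The subcategory $\Null(A)$ is thick, and the quotient is taken in $\mathrm{st}_k$.

\begin{Definition}[Nadler]
Let $\cF_M$ be the sheafification of $\pre_M$ on the conic topology. For a closed conic set $\Lambda$, let $\cF_\Lambda(U)$ be the kernel of $\cF_M(U)\to\cF_M(U\setminus\Lambda)$.
\end{Definition}

As the kernel of a map of sheaves, $\cF_\Lambda$ is a sheaf with values in $\mathrm{st}_k$. The following is \cite[Theorem 1.4]{N}, with one correction explained below.

\begin{Theorem}\label{main}
Assume the recollement pattern, and let $\Lambda\subset M$ be a closed conic Lagrangian subvariety containing the core.
\begin{enumerate}
\item The sheaf $\cF_\Lambda$ has support $\Lambda$.
\item The natural functor $\Perf_\Lambda F(M)\to\cF_\Lambda(M)$ is an equivalence.
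\item For an open Weinstein submanifold $M^\circ\subset M$, the functors $\jj^*$ identify $\cF_\Lambda|_{M^\circ}$ with the sheaf attached to the pair $(M^\circ,\Lambda\cap M^\circ)$.
\item For each zero $p$, the functor $\ii$ identifies $\Perf_{\Lambda_p}F(M_p)$ with the sections of $\cF_\Lambda$ supported in $C_p$, where $\Lambda_p=\{y\in M_p\mid q_p^{-1}(y)\subset\Lambda\}$.
\end{enumerate}
\end{Theorem}

In (4), the sections supported in $C_p$ form the kernel of $\cF_\Lambda(U)\to\cF_\Lambda(U\setminus C_p)$, for any conic open $U$ containing $C_p$ as a closed subset. By gluing with zero, this does not depend on $U$.

\begin{Remark}
In~\cite{N}, part (4) is printed with $q_p(\Lambda\cap C_p)$ in place of our $\Lambda_p$. The two sets agree when $\Lambda\cap C_p$ is a union of fibers of $q_p$. Otherwise the printed version can fail. Take $M=T^*S^1$ with two zeros, let $p$ be the saddle, and let $\Lambda=K$. Then $M_p$ is a point, and the printed version predicts $\Perf k$. But every nonzero object killed by $\jj^*$ has the whole cotangent fiber $C_p$ as its singular support, so the answer is $0$.
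\end{Remark}

The heart of the theorem is the equivalence $\Perf F(M)\simeq\cF_M(M)$. Let $C_p$ be closed, and let $S$ be the stable manifold of $p$ with $p$ removed. Writing $\cF_M(A)$ for germs of sections along $A$, the sheaf axiom gives
\[
\cF_M(M)\simeq\cF_M(p)\times_{\cF_M(S)}\cF_M(M^\circ).
\]
The triangles~\eqref{triangles} give the same formula for $\pre_M$. The presheaf and the sheaf agree at $p$, and by induction on $M^\circ$. So it is enough that $\pre_M(S)\to\cF_M(S)$ be fully faithful. This holds because $S^\infty$ is isotropic in the boundary of $M^\circ$, so that small positive isotopies cut objects along it.

The argument of~\cite{N} instead constructs recollements of the null categories and of their quotients, encodes them by a monad, pushes forward to the space in which $C_p$ is collapsed, and sheafifies. We need none of these steps. The last of them, in the proof of \cite[Theorem 5.25]{N}, in effect replaces $\pre_M(S)$ by $\cF_M(S)$ without justification. Example~\ref{example} shows that this replacement is not formal, which is why Section~\ref{sec cut} is needed.

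\subsection{Influences}

The sheaf, the induction on cells, and the arguments with test branes in Sections~\ref{sec open} and~\ref{sec global} come from~\cite{N}. Lemma~\ref{MV} is a form of the Mayer--Vietoris results of Balmer--Favi~\cite{BF}, Rouquier~\cite{R} and Krause~\cite{Kr}; we include a proof. We construct continuation maps by transporting the identity, as Ganatra--Pardon--Shende do~\cite{GPS1}. Cutting an object by the cone of such a map is the idea of Guillermou's doubling of sheaves~\cite{G}, developed by Nadler--Shende~\cite{NS} and Kuo--Li~\cite{KL}. It plays the role of the refined microlocal cut-off of Kashiwara--Schapira~\cite{KS}, and Lemma~\ref{chords} is a variant of their microlocal Bertini--Sard theorem. Comparing theories on compact sets by bisection is classical; for the general framework, see \cite[Section 7.3.4]{L}.

For wrapped Fukaya categories, unconditional local-to-global theorems are known through sectorial descent~\cite{GPS2} and the comparison with microlocal sheaves~\cite{GPS3,NS}. For closed symplectic manifolds, there is the descent theorem of Abouzaid--Groman--Varolgunes~\cite{AGV}. These deeper results concern different categories, and we do not use them.

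\section{Weinstein manifolds}

\subsection{Attaching spheres}

Let $C=C_p$ be a closed cell, $M^\circ=M\setminus C$, and $S$ the stable manifold of $p$ with $p$ removed. Inside $M^\circ$, the orbits in $S$ escape to infinity. They form the attaching sphere $S^\infty\subset(M^\circ)^\infty$, which is compact, subanalytic and isotropic, and is empty if $p$ is a minimum. Every other orbit escapes in $M^\circ$ exactly when it escapes in $M$. Hence
\begin{equation}\label{common}
\overline{M^\circ}\setminus S^\infty=\overline M\setminus\overline C.
\end{equation}

\begin{Lemma}\label{neighborhoods}
The conic open neighborhoods of $p$ are exactly the sets $V\cup C$, where $V\subset M^\circ$ is a conic open neighborhood of $S$.
\end{Lemma}

\begin{proof}
A conic neighborhood of $p$ contains every orbit tending to $p$, so it contains $C$ and $S$. Conversely, let $V$ be given, and suppose $x_n\to p$ with $x_n\notin C$. Fix a closed ball around $p$ containing no other zero. The backward orbit of $x_n$ first meets the boundary of the ball at a point $y_n$, after a time tending to infinity. Any limit point of the $y_n$ has its whole forward orbit in the ball, and so lies in $S$. Thus $y_n$, and hence $x_n$, lies in $V$ for large $n$. So the interior of $V\cup C$ contains $p$, and being conic, it contains $C$.
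\end{proof}

\subsection{Nonnegative isotopies}

Call a Hamiltonian isotopy $\varphi_t$ of $M$, with $\varphi_0=\mathrm{id}$, \emph{admissible} if it is subanalytic and commutes with the Liouville flow near infinity. It induces a contact isotopy of $M^\infty$, whose support we denote by $\operatorname{supp}\varphi$. Let $\rho_\delta$ be the forward perturbation used to define $F(M)$. We take it to be admissible and to induce the Reeb flow of an analytic contact form $\alpha$ on $M^\infty$. Call $\varphi_t$ \emph{nonnegative} if
\[
h(x,t):=\alpha(\partial_t\varphi_t(x))\geq0\qquad\text{for all }x\in M^\infty\text{ and all }t.
\]

\begin{Lemma}\label{bump}
Let $B\subset W\subset M^\infty$, with $B$ compact and $W$ open. There is a nonnegative admissible isotopy, defined for small $t$, with $\operatorname{supp}\varphi\subset W$ and $h(\cdot,0)>0$ on $B$.
\end{Lemma}

\begin{proof}
By composing finitely many isotopies, we may assume $B$ is a point. Identify the cone over a small Darboux chart with an open cone in $T^*\mathbb R^n$. Let $H(u,\eta)\geq0$ be a subanalytic function supported in a smaller cone, zero for small $\eta$, and for large $\eta$ homogeneous of degree one and positive along $B$. (As usual, subanalytic bump functions are of class $C^r$ with $r$ large.) The generating function $u\cdot\eta+tH(u,\eta)$ defines an admissible isotopy
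\[
(u,\ \eta+t\,\partial_uH)\longmapsto(u+t\,\partial_\eta H,\ \eta).
\]
By Euler's identity, the canonical one-form takes the value $H(u,\eta)$ on its velocity near infinity. Reverse $t$ if the sign of $\alpha$ requires it.
\end{proof}

\begin{Lemma}\label{chords}
Let $\Sigma\subset M^\infty$ be compact, subanalytic and isotropic, and let $\varphi_t$ be a nonnegative admissible isotopy.
\begin{enumerate}
\item There is $\epsilon>0$ such that $\rho_\delta\varphi_t(\Sigma)\cap\Sigma=\varnothing$ for $0<\delta\leq\epsilon$ and $0\leq t\leq\epsilon$.
\item If $x_n$ and $\varphi_{t_n}(x_n)$ lie in $\Sigma$, where $x_n\to x$ and $0<t_n\to0$, then $h(x,0)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider an analytic arc $(x(u),\delta(u),t(u))$, $u\geq 0$, with $\delta,t\geq0$ and $\delta(0)=t(0)=0$, along which $x$ and $y=\rho_\delta\varphi_t(x)$ lie in $\Sigma$. For small $u>0$, we have $\delta',t'\geq0$, and $\alpha(x')=\alpha(y')=0$ since $\Sigma$ is isotropic. As $\varphi_t$ preserves $\ker\alpha$ and $\rho_\delta$ preserves $\alpha$, the chain rule gives
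\[
0=\alpha(y')=\delta'+h(x,t)\,t'.
\]
If (1) failed, curve selection would give such an arc with $\delta'>0$, which is impossible. In (2), it gives an arc starting at $x$ with $\delta=0$ and $t'>0$, and then $h$ vanishes along the arc.
\end{proof}

\section{Fukaya category}

\subsection{Invariance}\label{sec floer}

Every object $X\in\Perf F(M)$ is a summand of a twisted complex of finitely many branes. Fix such a presentation, and let $\partial X$ be the union of their boundaries. It is compact, subanalytic and isotropic. Call objects \emph{separated} if their boundaries are pairwise disjoint. Admissible isotopies and the Liouville flow act on objects by transport of structure. Write $\Hom$ for the cohomology of $\hom$.

We use two foundational properties of $F(M)$.
\begin{enumerate}
\item[(F1)] Given objects $X_0,X_1,X_2$, take $\delta_2>0$ sufficiently small, and then $\delta_1>0$ sufficiently small. The triple $X_0$, $\rho_{\delta_1}X_1$, $\rho_{\delta_2}X_2$ is separated, and it computes the groups $\Hom(X_i,X_j)$, $i<j$, and their composition. For separated transverse branes, the morphism complex is a sum over intersection points.
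\item[(F2)] Suppose a pair or triple of objects moves in a family, by admissible isotopies or the Liouville flow, and remains separated. Then the groups $\Hom(X_i,X_j)$, $i<j$, form local systems on the parameter space, and composition is flat. The identifications in (F1) are flat in $\delta_1,\delta_2$.
\end{enumerate}
The first is the definition of morphisms. The second is the Floer invariance on which the construction of $F(M)$ rests. See~\cite{NZ}, the appendix of~\cite{N09}, and \cite[Sections 3.3 and 3.5]{N}; for cylindrical Lagrangians, compare \cite[Lemma 3.21]{GPS1}.

\begin{Lemma}\label{ss}
We have $\sing(X)^\infty\subset\partial X$, and $\sing(\varphi_tX)^\infty=\varphi_t(\sing(X)^\infty)$ for admissible $\varphi_t$.
\end{Lemma}

\begin{proof}
Let $P$ be a test brane for a conic open set $U\subset M\setminus K$. The Liouville flow pushes $P$ out of any compact set, through test branes for $U$ with the same boundary. By (F1) and (F2), this does not change the morphisms from any object to $P$. So it suffices to use test branes lying far out. There $\varphi_t$ is conic, which gives the second assertion. If the closure of $U^\infty$ misses $\partial X$, such test branes miss all the constituents of $X$, which gives the first.
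\end{proof}

\subsection{Cutting along isotropic subsets}\label{sec cut}

\begin{Lemma}\label{continuation}
Let $X$ be an object and $\varphi_t$ a nonnegative admissible isotopy. For all small $t>0$, there is a morphism $c\colon X\to\varphi_tX$ with $\sing(\operatorname{cone}c)^\infty\subset\operatorname{supp}\varphi$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{chords}(1), the pair $X$, $\rho_\delta\varphi_sX$ is separated for $(\delta,s)$ in a rectangle $(0,\epsilon]\times[0,\epsilon]$. Let $c_{\delta,s}\in\Hom(X,\rho_\delta\varphi_sX)$ be the flat section which represents $\mathrm{id}_X$ along $s=0$. For $t\leq\epsilon$, the classes $c_{\delta,t}$ with $\delta$ small represent a morphism $c\colon X\to\varphi_tX$.

Let $P$ be a brane whose boundary misses $\operatorname{supp}\varphi$. For $0<\delta_1\ll\delta_2\ll1$, the triples
\[
X,\qquad\rho_{\delta_1}\varphi_sX,\qquad\rho_{\delta_2}P\qquad(0\leq s\leq t)
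\]
are all separated. Indeed, we have checked this for the first two objects, and the third is separated from the other two at $s=0$ by (F1). It remains so because $\varphi_s$ fixes $\rho_{\delta_2-\delta_1}(\partial P)$ pointwise. Composition with $c_{\delta_1,s}$ is an isomorphism at $s=0$, and hence at $s=t$ by (F2). Thus $c$ induces an isomorphism $\Hom(\varphi_tX,P)\to\Hom(X,P)$, and so $\hom(\operatorname{cone}c,P)\simeq0$.
\end{proof}

When a subset of $M^\infty$ appears as an argument of $\Null$, $\pre_M$ or $\cF_M$, it stands for its cone in $M\setminus K$.

\begin{Proposition}\label{cut}
Let $A$ and $B$ be compact subsets of a compact subanalytic isotropic set $\Sigma\subset M^\infty$. Every $X\in\Null(A\cap B)$ fits into an exact triangle $X_A\to X\to X_B$ with $X_A\in\Null(A)$ and $X_B\in\Null(B)$.
\end{Proposition}

\begin{proof}
The compact set $B'=\sing(X)^\infty\cap B$ misses $A$. Choose $\varphi_t$ by Lemma~\ref{bump}, with support missing $A$ and with $h(\cdot,0)>0$ on $B'$. For small $t>0$, let $X_B=\varphi_tX$, and let $X_A$ be the fiber of $c\colon X\to X_B$. Then $X_A\in\Null(A)$ by Lemma~\ref{continuation}.

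Suppose $\varphi_tX\notin\Null(B)$ for arbitrarily small $t>0$. By Lemma~\ref{ss}, there are $x_n\in\sing(X)^\infty\subset\partial X$ and $0<t_n\to0$ with $\varphi_{t_n}(x_n)\in B$. Any limit point $x$ of the $x_n$ lies in $B'$, so $h(x,0)>0$. This contradicts Lemma~\ref{chords}(2) for the isotropic set $\Sigma\cup\partial X$.
\end{proof}

\section{Localization}

\subsection{Mayer--Vietoris}

Recall from \cite[Theorem I.3.3]{NiS} that morphisms in a Verdier quotient are given by the filtered colimit
\begin{equation}\label{quotient}
\hom_{\cC/\cN}(X,Y)\simeq\colim_{Y\to Y'}\hom_{\cC}(X,Y')
\end{equation}
over morphisms with cone in $\cN$.

\begin{Lemma}\label{MV}
Let $\cN_1,\cN_2\subset\cN$ be thick subcategories of $\cC\in\mathrm{st}_k$. Suppose every $Z\in\cN$ fits into exact triangles
\[
Z_1\to Z\to Z_2,\qquad Z_2'\to Z\to Z_1',\qquad\text{with } Z_i,Z_i'\in\cN_i.
\]
Then $\cC/(\cN_1\cap\cN_2)\to\cC/\cN_1\times_{\cC/\cN}\cC/\cN_2$ is an equivalence in $\mathrm{st}_k$.
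\end{Lemma}

\begin{proof}
We first work with quotients before idempotent completion. Dividing by $\cN_1\cap\cN_2$, we may assume this intersection is zero. Call a morphism an \emph{$i$-equivalence} if its cone lies in $\cN_i$.

\emph{Orthogonality.} Let $f\colon X\to Y$ have $X\in\cN_1$ and $Y\in\cN_2$, and let $Z$ be its fiber. The composite $Z_1\to Z\to X$ is a $2$-equivalence between objects of $\cN_1$, so it is invertible. Its composite with $f$ vanishes, so $f=0$. By symmetry, morphisms from $\cN_2$ to $\cN_1$ vanish as well.

\emph{Morphisms.} Fix $Y$, and let $T(X)$ be the total cofiber of the square formed by $\hom(X,Y)$ in $\cC$ and its three quotients. By~\eqref{quotient}, the cone of the map from $\hom_\cC(-,Y)$ to each of the other three terms is represented by an ind-object of $\cN$. Hence so is $T$, and it suffices to show that $T$ vanishes on $\cN$. For $X\in\cN_1$, the terms for $\cC/\cN_1$ and $\cC/\cN$ vanish, and the other two agree by orthogonality and~\eqref{quotient}. So $T$ vanishes on $\cN_1$, likewise on $\cN_2$, and therefore on $\cN$.

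\emph{Objects.} An object of the fiber product is represented by a roof $X_1\leftarrow X\to X_2$ whose arrows have cones in $\cN$. By the hypothesis and the octahedral axiom, $X\to X_1$ factors as a $2$-equivalence $X\to X_1'$ followed by a $1$-equivalence. Likewise, $X\to X_2$ factors as a $1$-equivalence $X\to X_2'$ followed by a $2$-equivalence. Let $W$ be the pushout of $X_1'\leftarrow X\to X_2'$. The maps $W\leftarrow X_i'\to X_i$ are $i$-equivalences under $X$, so $W$ maps to the given object.

Full faithfulness persists after idempotent completion. If $\sigma$ lies in the fiber product of the completions, then each component of $\sigma\oplus\sigma[1]$ is the cone of an idempotent in the uncompleted quotient. So $\sigma\oplus\sigma[1]$ is in the essential image, and hence so is its summand $\sigma$.
\end{proof}

\subsection{Sections along isotropic subsets}

For any subset $A\subset M$, set $\cF_M(A)=\colim_{U\supset A}\cF_M(U)$, over conic open sets $U$. Singular supports are closed and conic, so $\Null(A)$ is the union of the $\Null(U)$, and likewise $\pre_M(A)=\colim_{U\supset A}\pre_M(U)$. This gives a natural functor $\pre_M(A)\to\cF_M(A)$. Since sheafification preserves stalks, it is an equivalence when $A$ is a point or a single orbit. We will use freely that filtered colimits in $\mathrm{st}_k$ commute with fiber products and with taking morphism complexes.

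\begin{Proposition}\label{faithful}
If $\Sigma\subset M^\infty$ is compact, subanalytic and isotropic, then $\pre_M(\Sigma)\to\cF_M(\Sigma)$ is fully faithful.
\end{Proposition}

\begin{proof}
Up to summands, all objects of $\pre_M(\Sigma)$ come from $\Perf F(M)$. Fix $X,Y\in\Perf F(M)$, and for compact $A\subset\Sigma$ put
\[
D(A)=\operatorname{cone}\big(\hom_{\pre_M(A)}(X,Y)\to\hom_{\cF_M(A)}(X,Y)\big).
\]
Then $D(A)\simeq0$ if $A$ has at most one point. For a decreasing sequence of compact sets, $D(\bigcap A_n)\simeq\colim D(A_n)$, because each neighborhood of the intersection contains some $A_n$. Finally, there are exact triangles
\[
D(A\cup B)\to D(A)\oplus D(B)\to D(A\cap B).
\]
Indeed, $\pre_M$ has this Mayer--Vietoris property by Lemma~\ref{MV} and Proposition~\ref{cut}, applied to $(A,B)$ and to $(B,A)$. For $\cF_M$, take the colimit of the sheaf axiom over open sets $U\supset A$ and $V\supset B$ in $M^\infty$. Since $M^\infty$ is Hausdorff, the sets $U\cap V$ are cofinal among neighborhoods of $A\cap B$.

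Embed $\Sigma$ in some $\mathbb R^m$. We show that $D(\Sigma\cap Q)\simeq0$ for every product $Q$ of compact intervals, by induction on $\dim Q$. The case of a point is known. Otherwise, bisect the longest side of $Q$. The halves meet in a box of smaller dimension, so a nonzero cohomology class of $D(\Sigma\cap Q)$ remains nonzero on one half. Repeating, we find that it remains nonzero on a nested sequence of boxes shrinking to a point, and hence at that point. This is impossible. Taking $Q\supset\Sigma$ finishes the proof.
\end{proof}

\subsection{Open complements}\label{sec open}

From now on, assume the recollement pattern. Let $C=C_p$ be a closed cell, with $M^\circ$ and $S$ as before.

\begin{Lemma}\label{restriction}
For $L\in\Perf F(M)$, we have $\sing(\jj^*L)=\sing(L)\cap M^\circ$. Consequently, $\jj^*$ induces equivalences $\pre_M|_{M^\circ}\simeq\pre_{M^\circ}$ and $\cF_M|_{M^\circ}\simeq\cF_{M^\circ}$.
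\end{Lemma}

\begin{proof}
Let $V\subset M^\circ$ be conic and open. By~\eqref{common}, the test branes for $V$ in $M$ are those test branes for $V$ in $M^\circ$ whose boundary misses $S^\infty$. For these, (R2) gives
\[
\hom(\jj^*L,P)\simeq\hom(L,\jj_*P)=\hom(L,P).
\]
Any other test brane $P$ for $V$ in $M^\circ$ can be replaced by a small perturbation $\rho_\delta P$ in $M^\circ$. This is still a test brane for $V$, and $\Hom(\jj^*L,P)$ is unchanged by (F1). Its boundary misses $S^\infty$ by Lemma~\ref{chords}(1), applied to $\partial P\cup S^\infty$. This proves the first assertion.

The functor $\jj^*$ is a Verdier quotient, since it has a fully faithful adjoint. We have just shown that the null category of $V$ in $M$ is the preimage of the null category of $V$ in $M^\circ$. So the two quotients agree, naturally in $V$. Sheafification commutes with restriction to an open set.
\end{proof}

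\subsection{Global sections}\label{sec global}

\begin{Theorem}\label{global}
We have $\Null(M)=0$, and $\Perf F(M)=\pre_M(M)\to\cF_M(M)$ is an equivalence.
\end{Theorem}

\begin{proof}
We induct on the number of cells, starting from the empty manifold. Choose a closed cell $C=C_p$.

Let $L\in\Null(M)$. By Lemma~\ref{restriction} and induction, $\jj^*L\simeq0$, so $L\simeq\ii L'$. For any brane $Q$ in $M_p$, the brane $\ii Q\subset C$ is a test brane for every conic open neighborhood of $p$. Hence $\hom(L',Q)\simeq\hom(L,\ii Q)\simeq0$. Since branes generate, $L'\simeq0$.

Next we apply Lemma~\ref{MV} to the subcategories $\Null(p)$ and $\Null(M^\circ)$ of $\Null(S)$, whose intersection is $\Null(M)$. Let $L\in\Null(S)$. By Lemmas~\ref{neighborhoods} and~\ref{restriction}, the set $(M^\circ\setminus\sing(L))\cup C$ is a neighborhood of $p$ missing $\sing(\jj^*L)$. So $\jj_!\jj^*L$ and $\jj_*\jj^*L$ lie in $\Null(p)$ by (R3). The image of $\ii$ lies in $\Null(M^\circ)$ by Lemma~\ref{restriction}. Thus the triangles~\eqref{triangles} are exactly those required, and
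\[
\pre_M(M)\simeq\pre_M(p)\times_{\pre_M(S)}\pre_M(M^\circ).
\]
On the other hand, $M=U\cup M^\circ$ for every conic open neighborhood $U$ of $p$. Taking the colimit of the sheaf axiom over $U$, and using Lemma~\ref{neighborhoods}, we obtain
\[
\cF_M(M)\simeq\cF_M(p)\times_{\cF_M(S)}\cF_M(M^\circ).
\]

Compare the two formulas along $\pre_M\to\cF_M$. At $p$, the functor is an equivalence of stalks. The other two terms may be computed in $M^\circ$, by Lemma~\ref{restriction}. On $M^\circ$, the functor is an equivalence by induction. On $S$, it is fully faithful by Proposition~\ref{faithful}, applied to $S^\infty\subset(M^\circ)^\infty$. A fiber product is unchanged when its base is embedded fully faithfully in a larger category, so the two fiber products agree.
\end{proof}

\subsection{Prescribed support}

\begin{proof}[Proof of Theorem~\ref{main}]
(2) The germ of $L\in\Perf F(M)$ at $x$ vanishes exactly when $L\in\Null(x)$, that is, when $x\notin\sing(L)$. So the section defined by $L$ vanishes off $\Lambda$ exactly when $\sing(L)\subset\Lambda$. Now apply Theorem~\ref{global}.

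(3) Remove closed cells one at a time and apply Lemma~\ref{restriction}. An equivalence of sheaves preserves the condition of vanishing off $\Lambda$.

(4) By (3), we may remove the frontier of $C_p$ and assume $C_p$ is closed. By Theorem~\ref{global} and Lemma~\ref{restriction}, the sections in question are the objects of $\Perf_\Lambda F(M)$ killed by $\jj^*$. These are the objects $\ii L$ with $\sing(\ii L)\subset\Lambda$. By (R1), this condition says $\sing(L)\subset\Lambda_p$.

(1) By definition, $\cF_\Lambda$ vanishes off $\Lambda$. For the converse, we may assume $\dim M>0$. The smooth points $x\in\Lambda$ that are not zeros are then dense in $\Lambda$, so it suffices to find a nonzero germ at each of them. By (3), we may assume the cell containing $x$ is closed, so that $x$ defines a smooth Legendrian point $x^\infty\in\Lambda^\infty$. In a Darboux chart, choose a standard Legendrian unknot that coincides with $\Lambda^\infty$ near $x^\infty$. Let $L$ be its standard Lagrangian disk filling, conic near infinity, with a rank one brane structure. By Lemma~\ref{ss}, $L$ defines a section of $\cF_\Lambda$ near $x$.

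Every small conic neighborhood of $x$ has among its test branes a linking disk $P$ of $\Lambda^\infty$, as in~\cite{GPS2}. The boundary of $P$ misses $\Lambda^\infty$, and $P$ meets $\Lambda$ transversely in one point. Once pushed far enough out by the Liouville flow, $P$ also meets $L$ in just one point, so $\Hom(L,P)\neq0$. Thus $x\in\sing(L)$, and the germ of $L$ at $x$ is nonzero.
\end{proof}

We close by showing that Proposition~\ref{faithful} does not follow from the formal properties of recollement and supports.

\begin{Example}\label{example}
Let $M=T^*S^1$ with two zeros, and let $p$ be the saddle. The core $K$ is a circle, and $S$ consists of two orbits. Replace the Fukaya categories of $M^\circ$ and $M_p$ by $\Perf k$, and that of $M$ by $\Perf k\times\Perf k$, with the split recollement $\jj^*(X,Y)=X$ and $\ii Y=(0,Y)$. Declare that a nonzero $X$ contributes $K$ to the singular support, and a nonzero $Y$ contributes $C_p$. Give nonzero objects on $M^\circ$ and $M_p$ the supports $K\cap M^\circ$ and $M_p$.

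The statements about supports in (R1), (R3) and Lemma~\ref{restriction} all hold, as do the conclusions of \cite[Propositions 5.19 and 5.21]{N}. But $\pre_M(S)\to\cF_M(S)$ is the diagonal $\Perf k\to\Perf k\times\Perf k$, which is not full. Accordingly, Theorem~\ref{global} fails: the object $(k,0)$ has endomorphisms $k$, while its image in $\cF_M(M)$ has endomorphisms $C^*(S^1;k)$. For actual branes, Proposition~\ref{cut} separates the two orbits of $S$.
\end{Example}

\end{document}
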